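\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\lcal}{\mathcal L}
\newcommand{\scal}{\mathcal S}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\WF}{WF}

\begin{document}

\title[Boundary sup norms without a parametrix]{Sup norms of boundary traces of eigenfunctions without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Sogge and Zelditch: on a compact manifold with concave boundary, if the billiard loops at each boundary point have measure zero, then the boundary traces of Dirichlet or Neumann eigenfunctions are of smaller order than the universal sup norm bound. The Melrose--Taylor parametrix and the pointwise Weyl laws of the original proof are replaced by an integration by parts and a rescaling at the wavelength. Concavity is not used, so the theorem holds for every smooth boundary.
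\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $n\ge 2$ with smooth boundary. Fix either the Dirichlet or the Neumann boundary condition, and let $\{\phi_j\}$ be an orthonormal basis of $L^2(M)$ consisting of eigenfunctions,
\[
-\Delta\phi_j=\la_j^2\phi_j,\qquad 0\le\la_1\le\la_2\le\cdots .
\]
If $u$ satisfies the boundary condition, half of its Cauchy data vanishes. We write $u^b$ for the other half, the \emph{boundary trace}, and we attach an exponent $\sigma$ to each case:
\[
\begin{cases}
u^b=u|_{\partial M},\quad \sigma=\frac{n-1}{2}, & \text{Neumann},\\[4pt]
u^b=\partial_\nu u|_{\partial M},\quad \sigma=\frac{n+1}{2}, & \text{Dirichlet}.
\end{cases}
\]
Here $\nu$ is the inward unit normal. Our subject is the size of $\sup_{\partial M}|\phi_j^b|$ as $\la_j\to\infty$.

\subsection{Statement of results}

On a closed manifold one has $\|\phi_j\|_{L^\infty}=O(\la_j^{(n-1)/2})$, and Sogge and Zelditch \cite{SZ02} showed that $O$ can be improved to $o$ unless there is a point at which a positive measure of geodesics loop back. The $O$-bound survives in the presence of a boundary, by work of Grieser \cite{Gr}, Sogge \cite{So02} and Xu \cite{Xu}. For boundary traces it takes the following known form, which we shall reprove along the way.

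\begin{prop}\label{UNIV}
There is a constant $C$ such that for all $q\in\partial M$ and $\la\ge1$,
\[
\sum_{|\la_j-\la|\le1}|\phi_j^b(q)|^2\le C\la^{2\sigma}.
\]
\end{prop}

By a \emph{trajectory} we mean a unit speed generalized geodesic of $M$, that is, the projection of a generalized bicharacteristic of the wave operator \cite{MS1}, \cite[\S24.3]{Ho}. When $\partial M$ is concave these are the billiard trajectories used in \cite{SZ}: they reflect with equal angles at transversal impacts and go straight on at tangential ones. For other boundaries they may also glide along $\partial M$.

\begin{defin}
For $q\in\partial M$, let $\lcal_q\subset S_q^*M$ be the set of initial covectors (inward or tangential) of trajectories that leave $q$ and return to $q$ at some positive time. The point $q$ is \emph{self-focal} if $\lcal_q$ has positive surface measure.
\end{defin}

\begin{theorem}\label{MAIN}
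Suppose that no point of $\partial M$ is self-focal. Then
\begin{equation}\label{mainest}
\sup_{q\in\partial M}\ \sum_{\la_j=\la}|\phi_j^b(q)|^2=o(\la^{2\sigma}),\qquad \la\to\infty .
\end{equation}
In particular, $\sup_{\partial M}|\phi_j^b|$ is $o(\la_j^{(n-1)/2})$ in the Neumann case and $o(\la_j^{(n+1)/2})$ in the Dirichlet case.
\end{theorem}

For concave boundaries this is the main theorem of Sogge and Zelditch \cite{SZ}. They show by the example of a hemisphere that the hypothesis cannot be dropped, and they suggest that concavity should be unnecessary. Their proof rests on a description of the singularity at $t=0$ of the boundary trace of the wave kernel, obtained from the Melrose--Taylor diffractive parametrix. We do not need that description, and we do not recover the Weyl asymptotics which they also derive from it.

\subsection{Sketch of the proof}

Throughout, a subscript $\la$ runs through a sequence tending to infinity, and $\|\cdot\|$ is the norm of $L^2(M)$.

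\begin{defin}
A sequence $u_\la\in C^\infty(M)$ is a \emph{quasimode} if, for every integer $\ell\ge0$, the function $(\Delta+\la^2)^\ell u_\la$ satisfies the boundary condition and
\begin{equation}\label{qm}
\|(\Delta+\la^2)^\ell u_\la\|\le C_\ell\la^\ell .
\end{equation}
\end{defin}

Given $q\in\partial M$, we use geodesic normal coordinates $x'$ on $\partial M$ centered at $q$. The semiclassical wave front set of $u^b_\la$ over $q$ is the closed set $\WF_q(u_\la^b)\subset T_q^*\partial M=\R^{n-1}$ defined as follows: $\eta_0\notin\WF_q(u^b_\la)$ if there are a neighborhood $V$ of $\eta_0$ and a cutoff $\theta\in C_0^\infty$, equal to $1$ near $q$, with
\begin{equation}\label{wfdef}
\sup_{\eta\in V}\big|\widehat{\theta u_\la^b}(\la\eta)\big|=O(\la^{-\infty}).
\end{equation}
The heart of the matter is a local statement which involves no dynamics.

\begin{prop}\label{LOCAL}
Let $u_\la$ be a quasimode and let $q_\la\to q$ in $\partial M$. If $\WF_q(u_\la^b)$ has Lebesgue measure zero, then $u_\la^b(q_\la)=o(\la^\sigma)$.
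\end{prop}

An integration by parts shows that a quasimode has mass $O(r)$ in a ball of radius $r\ge\la^{-1}$ about a boundary point. Hence, after magnification by $\la$ and reflection in the boundary, it subconverges to a solution $v$ of the Helmholtz equation on $\R^n$ with $\int_{|y|<R}|v|^2=O(R)$. The Fourier transform of such a function lives on the unit sphere, and it cannot live on a null subset of the sphere unless $v=0$. The glancing directions, which are the main difficulty in \cite{SZ}, form the equator of this sphere. Since the equator is itself a null set, they need no separate treatment.

To deduce Theorem \ref{MAIN}, we apply Proposition \ref{LOCAL} to the wave emitted at $q_\la$, averaged over times $t\ne0$. This wave can reach $q$ only along loops. The contribution of times near $t=0$ is controlled by Proposition \ref{UNIV}.

Besides textbook facts, the proof uses one outside result, the Melrose--Sj\"ostrand theorem on propagation of singularities. It is also an ingredient of \cite[\S2]{SZ}. It locates singularities but gives no bound on their size, and we use it only to study times $t\neq0$.

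\subsection{Earlier work and sources}

The separation of short times from long times follows \cite{SZ02,SZ}. Proposition \ref{LOCAL} is a boundary counterpart of results of Galkowski and Toth \cite{GT} and Galkowski \cite{Ga} on closed manifolds, according to which maximal growth requires energy in a set of directions of positive measure.

The $O(r)$ mass bound is due to Sogge \cite{So16} for eigenfunctions on closed manifolds. Christianson and Toth \cite{CT} extended it up to the boundary by local stationary methods, and used it to reprove Grieser's bound. We need it for quasimodes, and we prove it with the classical Rellich--Morawetz multiplier; see \cite{ML,PV} for such estimates in Euclidean space. The fact about null subsets of the sphere is a special case of a theorem of Agmon and H\"ormander \cite{AH}. Finally, \cite{SZ} proposes a scaling method, that of Seeley and Melrose, as a way to reach general boundaries. What we add is the observation that the mass bound and the Agmon--H\"ormander theorem together make any asymptotic analysis at $t=0$ unnecessary.

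\subsection{Notation}

The sums in Proposition \ref{UNIV} and \eqref{mainest} do not depend on the basis, so we take the $\phi_j$ real. All eigenfunction series below converge because the number of $\la_j\le\la$ grows polynomially in $\la$, and each $C^k$ norm of $\phi_j$ grows polynomially in $\la_j$. Our Fourier transform is $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$.

The \emph{coordinates at} $q\in\partial M$ are the Fermi coordinates $x=(x',x_n)$, with $x'$ as above and $x_n$ the distance to $\partial M$. In them
\[
M=\{x_n\ge0\},\qquad \partial_\nu=\partial_{x_n},\qquad g^{in}=\delta^{in},\qquad g^{ik}(0)=\delta^{ik}.
\]
We write $B_r^+=\{|x|<r,\ x_n\ge0\}$. By compactness there is $r_0\in(0,1]$ such that these coordinates are defined on $B_{2r_0}^+$, with bounds on the metric and its derivatives that are uniform in $q$.

\section{Wave front set of a wave emitted at the boundary}\label{WFSECT}

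\subsection{Propagation of singularities}

When a trajectory is at a point of $\partial M$, its \emph{tangential covector} is the restriction of its covector to $T\partial M$. This is unchanged by reflection. We use two standard facts from \cite{MS1,MS2}; see also \cite[\S24.3]{Ho} and, for the Dirichlet problem, \cite[Theorem 24.5.3]{Ho}.

\begin{itemize}
\item[(P1)] Every sequence of trajectories has a subsequence that converges to a trajectory, locally uniformly in $t$, in the compressed cotangent bundle. In particular the positions converge, and near $\partial M$ so do the components $\xi'$ of the covectors.

\item[(P2)] Let $W$ be an extendible distribution on $\R\times M$ that solves $(\partial_t^2-\Delta)W=0$ with the Dirichlet or Neumann condition. Then its boundary wave front set $\WF_b(W)$ is a union of maximally extended generalized bicharacteristics.
\end{itemize}

The set $\WF_b(W)$ contains $\WF(W^b)$ and lies over $\supp W$. So (P2) has the following consequence: if $(t_0,x';-1,\eta)\in\WF(W^b)$, then some trajectory $\gamma$ passes through $x'$ at time $t_0$ with tangential covector $\eta$, and $(t,\gamma(t))\in\supp W$ for all $t$.

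\subsection{Averages over nonzero times}

Put
\[
\lcal_q^b=\{\pm\xi|_{T_q\partial M}:\ \xi\in\lcal_q\}\subset T_q^*\partial M .
\]
If $q$ is not self-focal, then $\lcal_q^b$ has Lebesgue measure zero, since the projection from the sphere is Lipschitz.

\begin{lemma}\label{WFLEM}
Let $m\in\scal(\R)$ with $\hat m\in C_0^\infty(\R\setminus\{0\})$, let $q_\la\to q$ in $\partial M$, and set
\begin{equation}\label{udef}
u_\la=\la^{-\sigma}\sum_j m(\la-\la_j)\,\phi_j^b(q_\la)\,\phi_j .
\end{equation}
Then $\WF_q(u_\la^b)\subset\lcal_q^b$.
\end{lemma}

\begin{proof}
Fix $\eta_0\notin\lcal^b_q$. There are compact neighborhoods $U\subset\partial M$ of $q$ and $V$ of $\eta_0$ with the following property:
\begin{itemize}
\item[($*$)] no trajectory with $\gamma(0)\in U$ lies in $U$ with tangential covector in $V$ at a time $t\in\supp\hat m$.
\end{itemize}
Otherwise (P1) would give a trajectory with $\gamma(0)=\gamma(t)=q$ for some $t\ne0$, with tangential covector $\eta_0$ at time $t$. Running it from time $t$ to time $0$ would show that $\eta_0\in\lcal_q^b$.

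For a finite measure $\mu$ on $U$, define
\[
W_\mu(t,x)=\sum_j\cos(t\la_j)\,\phi_j(x)\int\phi_j^b\,d\mu .
\]
This is an extendible distribution solving the wave equation with our boundary condition, and its trace can be taken term by term. Indeed, for large $L$ it is $(1-\partial_t^2)^L$ applied to a $C^2$ solution, obtained by inserting the factors $(1+\la_j^2)^{-L}$. For a test function $f$ in the interior of $M$,
\[
\int_M W_\mu(t,\cdot)\,f\,dV=\int\big(\cos(t\sqrt{-\Delta})f\big)^b\,d\mu .
\]
By finite speed of propagation, $W_\mu$ therefore vanishes where $|t|<\dist(x,U)$. Thus a trajectory contained in $\supp W_\mu$ has $\gamma(0)\in U$. By (P2) and ($*$), the set $\WF(W_\mu^b)$ contains no point $(t,x';-1,\eta)$ with $t\in\supp\hat m$, $x'\in U$ and $\eta\in V$.

Choose $\theta\in C_0^\infty$ supported in $U$ and equal to $1$ near $q$, and put
\begin{align*}
\Lambda_{\la,\eta}(\mu)&=\iint\hat m(t)\,\theta(x')\,W^b_\mu(t,x')\,e^{i\la(t-x'\cdot\eta)}\,dt\,dx'\\
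&=\pi\sum_j\big(m(\la-\la_j)+m(\la+\la_j)\big)\,\widehat{\theta\phi_j^b}(\la\eta)\int\phi_j^b\,d\mu .
\end{align*}
The first line shows that for each $\mu$ and $N$, the numbers $\la^N\Lambda_{\la,\eta}(\mu)$ are bounded for $\la\ge1$, $\eta\in V$. The second shows that each $\Lambda_{\la,\eta}$ is a bounded functional on the Banach space of finite measures on $U$. By the Banach--Steinhaus theorem, $\|\Lambda_{\la,\eta}\|\le C_N\la^{-N}$ for $\eta\in V$.

For large $\la$ we may take $\mu=\delta_{q_\la}$. The terms containing $m(\la+\la_j)$ sum to $O(\la^{-\infty})$, and the others sum to $\pi\la^\sigma\widehat{\theta u_\la^b}(\la\eta)$. This proves \eqref{wfdef}.
\end{proof}

\section{Mass in small balls: Proof of Proposition \ref{UNIV}}

\subsection{A monotonicity formula}

Let $B(q,r)\subset M$ denote a metric ball.

\begin{lemma}\label{MASS}
There is a constant $C$ such that, for all $q\in\partial M$, $\la\ge1$, $r\ge\la^{-1}$, and all $u\in C^\infty(M)$ satisfying the boundary condition,
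\[
\int_{B(q,r)}|u|^2\,dV\le Cr\big(\|u\|^2+\la^{-2}\|(\Delta+\la^2)u\|^2\big).
\]
\end{lemma}

\begin{proof}
We may assume that $u$ is real. The bound is trivial for $r$ bounded away from $0$, so it suffices to prove it for the half balls $B_r^+$ in the coordinates at $q$, with $\la^{-1}\le r\le r_0$. Below, $\nabla$ and $\Div$ are Euclidean.

Let $F=(\Delta+\la^2)u$, $w=\sqrt{\det g}$ and $A=w\,(g^{ik})$. Then $A=I+O(|x|)$, $w=1+O(|x|)$, and
\[
\Div(A\nabla u)+\la^2wu=wF .
\]
Set
\begin{gather*}
Q=A\nabla u\cdot\nabla u,\qquad e=Q+\la^2wu^2,\qquad Zu=x\cdot\nabla u+\tfrac{n-1}2u,\\
Y=2(Zu)\,A\nabla u-(Q-\la^2wu^2)\,x .
\end{gather*}
The product rule gives
\begin{align*}
2A\nabla u\cdot\nabla(Zu)&=\Div(Qx)+Q-\big((x\cdot\nabla)A\big)\nabla u\cdot\nabla u,\\
2wu\,Zu&=\Div(wu^2x)-wu^2-(x\cdot\nabla w)u^2 .
\end{align*}
Combining these identities with the equation, we obtain
\begin{equation}\label{div}
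\Div Y=e+2wF\,Zu+O(|x|\,e).
\end{equation}

We integrate \eqref{div} over $B_r^+$. On $x_n=0$ the normal component of $Y$ is $Y_n=2w(Zu)\,\partial_{x_n}u$. It vanishes, because $\partial_{x_n}u=0$ there in the Neumann case and $Zu=0$ there in the Dirichlet case. On the hemisphere $x=r\omega$, $|\omega|=1$, we have
\begin{align*}
Y\cdot\omega&=\big(2r\,\omega\cdot\nabla u+(n-1)u\big)\,(A\nabla u\cdot\omega)-rQ+r\la^2wu^2\\
&\le(r+Cr^2+C\la^{-1})\,e ,
\end{align*}
since $(\omega\cdot\nabla u)(A\nabla u\cdot\omega)\le(1+Cr)Q$ and $|u||\nabla u|\le C\la^{-1}e$. Also $|Zu|\le Cr\,e^{1/2}$ in $B_r^+$, because $r\ge\la^{-1}$. Hence $E(r)=\int_{B_r^+}e\,dx$ satisfies
\[
E\le r(1+s)E'+CrE+Cr\|F\|E^{1/2},\qquad s=C\Big(r+\frac1{\la r}\Big).
\]
Divide by $r^2(1+s)$ and use $1-s\le(1+s)^{-1}\le1$. The result is
\[
\Big(\frac Er\Big)'\ge-C\Big(1+\frac1{\la r^2}\Big)\frac Er-Cr^{-1/2}\|F\|\Big(\frac Er\Big)^{1/2}.
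\]
Therefore $G(r)=E(r)/r+\|F\|^2$ satisfies
\[
G'\ge-C\big(r^{-1/2}+\la^{-1}r^{-2}\big)\,G .
\]
The function in parentheses has integral at most $3$ over $[\la^{-1},r_0]$, so $G(r)\le CG(r_0)$. By Green's formula,
\[
E(r_0)\le\int_M\big(|du|_g^2+\la^2u^2\big)\,dV=2\la^2\|u\|^2-\int_MuF\,dV\le3\la^2\|u\|^2+\|F\|^2 .
\]
Thus $\la^2\int_{B_r^+}u^2\,dV\le rG(r)\le Cr(\la^2\|u\|^2+\|F\|^2)$.
\end{proof}

\subsection{Rescaling at the wavelength}

Let $u_\la$ be a quasimode and let $q_\la\to q$ in $\partial M$. In the coordinates at $q$, put
\[
v_\la(y)=\la^{-\frac{n-1}2}u_\la(q_\la+y/\la),\qquad y_n\ge0 .
\]
Taking boundary traces on $y_n=0$ in the same sense as before, we have in both cases
\begin{equation}\label{trace}
v_\la^b(y')=\la^{-\sigma}u_\la^b(q_\la+y'/\la).
\end{equation}

\begin{lemma}\label{BLOWUP}
A subsequence of $v_\la$ converges in $C^\infty(B_R^+)$, for every $R$, to the restriction of a function $v\in C^\infty(\R^n)$. This function is even in $y_n$ in the Neumann case and odd in the Dirichlet case, and
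\begin{equation}\label{limit}
(\Delta_{\R^n}+1)v=0,\qquad\int_{|y|<R}|v|^2\,dy\le CR\quad\text{for all }R\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta_\la$ be the Laplacian of the metric $g_{ik}(q_\la+y/\la)$. These metrics converge to the Euclidean one in $C^\infty$ on bounded sets. The functions $f_\ell=(\Delta_\la+1)^\ell v_\la$ satisfy the boundary condition on $y_n=0$. For fixed $R\ge1$ and large $\la$, Lemma \ref{MASS} and \eqref{qm} give
\begin{equation}\label{l2}
\int_{B_R^+}|f_0|^2\,dy\le CR,\qquad\int_{B_R^+}|f_\ell|^2\,dy\le C_\ell\,\la^{1-2\ell}\quad(\ell\ge1),
\end{equation}
with constants independent of $R$. The local elliptic estimate for the Dirichlet or Neumann problem reads
\[
\|f_\ell\|_{H^{k+2}(B_R^+)}\le C_{k,R}\big(\|f_{\ell+1}\|_{H^k(B_{R+1}^+)}+\|f_\ell\|_{L^2(B_{R+1}^+)}\big),
\]
uniformly for large $\la$. By induction on $k=0,2,4,\dots$, every $f_\ell$ is bounded in every $H^k(B_R^+)$. So a subsequence of $v_\la=f_0$ converges in $C^\infty$ on bounded sets.

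The limit satisfies the boundary condition. By \eqref{l2} with $\ell=1$, it solves the Helmholtz equation in the half space. Its even or odd extension is then a weak, hence smooth, solution on $\R^n$. The growth bound follows from the first estimate in \eqref{l2}.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{UNIV}}

Every quasimode satisfies
\begin{equation}\label{supqm}
\sup_{\partial M}|u_\la^b|=O(\la^\sigma).
\end{equation}
If not, there would be a subsequence and points $q_\la\to q$ with $|v_\la^b(0)|\to\infty$, by \eqref{trace}. This contradicts Lemma \ref{BLOWUP}.

The sum in Proposition \ref{UNIV} is the maximum of $|u^b(q)|^2$ over unit vectors $u$ in the span of $\{\phi_j:|\la_j-\la|\le1\}$. Any sequence of such vectors with $\la\to\infty$ is a quasimode, since $|\la^2-\la_j^2|\le3\la$. So \eqref{supqm} gives the proposition for large $\la$, and for bounded $\la$ it is obvious. \qed

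\medskip
Summing Proposition \ref{UNIV} over the intervals centered at the integers $k\ge1$, and using $k\le\la(1+|\la-k|)$, we also obtain
\begin{equation}\label{weighted}
\sum_j(1+|\la-\la_j|)^{-2\sigma-2}\,|\phi_j^b(q)|^2\le C\la^{2\sigma},\qquad q\in\partial M,\ \la\ge1 .
\end{equation}

\section{Quasimodes with a null wave front set: Proof of Proposition \ref{LOCAL}}

Write $K=\WF_q(u_\la^b)$, a closed null set. If the proposition fails, then $|u_\la^b(q_\la)|\ge c\la^\sigma$ along a subsequence, for some $c>0$. Lemma \ref{BLOWUP} and \eqref{trace} then produce a solution $v$ of \eqref{limit} with $|v^b(0)|\ge c$. We shall show that $v=0$.

By \eqref{limit}, $v$ is tempered and $\hat v$ is supported in the unit sphere. In particular $v$ is real analytic, and $v$ and its derivatives grow at most polynomially.

\subsection{The spectrum of the trace}

We claim that $\supp\widehat{v^b}\subset K$. Given $\eta_0\notin K$, take $\theta$ and $V$ as in \eqref{wfdef}, and set
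\[
h_\la(y')=\la^{-\sigma}(\theta u_\la^b)(q_\la+y'/\la).
\]
These functions are uniformly bounded by \eqref{supqm}, and along our subsequence they converge pointwise to $v^b$. Hence they converge to $v^b$ in $\scal'(\R^{n-1})$. On the other hand,
\[
|\hat h_\la(\eta)|=\la^{n-1-\sigma}\big|\widehat{\theta u^b_\la}(\la\eta)\big|\longrightarrow0
\]
uniformly on $V$. So $\widehat{v^b}$ vanishes near $\eta_0$, as claimed.

\subsection{The spectrum of the solution}

Let $\chi\in C_0^\infty(\R^{n-1}\setminus K)$ and put $\tilde v=\chi(D_{y'})v$. This is a real analytic solution of the Helmholtz equation with the same parity in $y_n$ as $v$, and $\tilde v^b=\chi(D_{y'})v^b=0$. Both of its Cauchy data on $y_n=0$ therefore vanish. By the equation all of its derivatives vanish there, so $\tilde v=0$. In other words $\chi(\xi')\hat v=0$. Since $\chi$ was arbitrary,
\[
\supp\hat v\subset\Sigma=\{\xi\in S^{n-1}:\ \xi'\in K\}.
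\]
The compact set $\Sigma$ has surface measure zero, because $K$ is null, the equator $\{\xi_n=0\}$ is null, and $\xi\mapsto\xi'$ is a local diffeomorphism off the equator. Lemma \ref{AHLEM} in the appendix now gives $v=0$, a contradiction. \qed

\section{The little-$o$ estimate: Proof of Theorem \ref{MAIN}}

The preceding results combine to show that nonzero times make a negligible contribution at a point which is not self-focal.

\begin{lemma}\label{LONG}
Suppose that $q\in\partial M$ is not self-focal and $q_\la\to q$ in $\partial M$. If $m\in\scal(\R)$ and $\hat m\in C_0^\infty(\R\setminus\{0\})$, then
\[
\sum_jm(\la-\la_j)\,|\phi_j^b(q_\la)|^2=o(\la^{2\sigma}).
\]
\end{lemma}

\begin{proof}
Define $u_\la$ by \eqref{udef}. The series converges in $C^\infty(M)$, so each $(\Delta+\la^2)^\ell u_\la$ satisfies the boundary condition. Since $|\la^2-\la_j^2|\le2\la(1+|\la-\la_j|)^2$ and $m$ decreases rapidly, \eqref{weighted} gives
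\[
\|(\Delta+\la^2)^\ell u_\la\|^2=\la^{-2\sigma}\sum_j|\la^2-\la_j^2|^{2\ell}\,|m(\la-\la_j)|^2\,|\phi_j^b(q_\la)|^2\le C_\ell\la^{2\ell}.
\]
Thus $u_\la$ is a quasimode. By Lemma \ref{WFLEM}, $\WF_q(u_\la^b)$ lies in the null set $\lcal_q^b$. By Proposition \ref{LOCAL}, the sum in the statement, which equals $\la^\sigma u_\la^b(q_\la)$, is $o(\la^{2\sigma})$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{MAIN}}

Suppose that \eqref{mainest} fails. By compactness of $\partial M$, there are $c>0$, a sequence $\la\to\infty$ and boundary points $q_\la\to q$ such that
\[
\sum_{\la_j=\la}|\phi_j^b(q_\la)|^2\ge c\la^{2\sigma}.
\]
Fix $\rho\in\scal(\R)$ with $\rho\ge0$, $\rho(0)=1$ and $\supp\hat\rho\subset(-1,1)$. For an integer $N\ge2$, write
\begin{equation}\label{fejer}
\rho(s)\,\Big|\frac1N\sum_{k=1}^Ne^{iks}\Big|^2=\frac{\rho(s)}N+m(s),\qquad m(s)=\frac{\rho(s)}{N^2}\sum_{k\ne l}e^{i(k-l)s}.
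\end{equation}
The function $\hat m$ is a combination of translates of $\hat\rho$ by nonzero integers, so it belongs to $C_0^\infty(\R\setminus\{0\})$. The left side of \eqref{fejer} is nonnegative and equals $1$ at $s=0$. Hence
\begin{align*}
c\la^{2\sigma}&\le\frac1N\sum_j\rho(\la-\la_j)\,|\phi_j^b(q_\la)|^2+\sum_jm(\la-\la_j)\,|\phi_j^b(q_\la)|^2\\
&\le\frac CN\,\la^{2\sigma}+o(\la^{2\sigma}),
\end{align*}
by \eqref{weighted} and Lemma \ref{LONG}, with $C$ independent of $N$. For $N>C/c$ this is impossible. \qed

\section{Appendix on null subsets of the sphere}

The following is a special case of a theorem of Agmon and H\"ormander \cite{AH}; see also \cite[Theorem 7.1.27]{Ho}. We include the short proof.

\begin{lemma}\label{AHLEM}
Let $v$ be a continuous function on $\R^n$ with $\int_{|y|<R}|v|^2\,dy\le CR$ for all $R\ge1$. If $\hat v$ is supported in a compact set $\Sigma\subset S^{n-1}$ of surface measure zero, then $v=0$.
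\end{lemma}

\begin{proof}
Choose $\psi\in\scal(\R^n)$ with $\psi(0)=1$ and $\hat\psi$ supported in the unit ball, and put $v_R(y)=\psi(y/R)v(y)$. Summing over dyadic shells gives $\|v_R\|_{L^2}^2\le CR$. The Fourier transform of $v_R$ is supported within distance $1/R$ of $\Sigma$, and so, for $R\ge2$, in
\[
\Sigma_R=\{s\omega:\ |s-1|\le1/R,\ \omega\in S^{n-1},\ \dist(\omega,\Sigma)\le2/R\}.
\]
Since $\Sigma$ is compact and null, $\Sigma_R$ has volume $o(1/R)$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\sup|v_R|\le\|\hat v_R\|_{L^1}\le C|\Sigma_R|^{1/2}\,\|v_R\|_{L^2}\longrightarrow0\qquad(R\to\infty).
\]
As $v_R\to v$ pointwise, $v=0$.
\end{proof}

\end{document}
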